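\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{A Converse to Rational Conjugacy Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
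Evetts proved that a virtually abelian group has rational conjugacy growth series for every finite generating set. We prove the converse for one-relator groups, Artin groups, Coxeter groups, $3$-manifold groups, subgroups of mapping class groups and of right-angled Artin groups, and several classes of soluble groups. We also find generating sets with transcendental conjugacy growth series in $\SL_d(\Z)$, in Thompson's groups, and in every finitely generated group that virtually acts on a hyperbolic space with two inequivalent loxodromic elements. The proofs compare two generating sets, and do not require the conjugacy growth of either to be known.
\end{abstract}
\maketitle

\section{Introduction}

Whether a growth series is rational can depend on the generating set \cite{Stoll}, so rationality for \emph{all} generating sets is a strong property of a group. For virtually abelian groups, Benson \cite{Benson} established it for the standard growth series, and Evetts \cite{Evetts} for the conjugacy growth series. This paper asks whether the second property forces a group to be virtually abelian.

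Let $G$ be a group with a finite symmetric generating set $\Sigma$. The length $|\gamma|_\Sigma$ of a conjugacy class $\gamma$ is the least word length of its elements. The \emph{conjugacy growth function} and \emph{conjugacy growth series} are
\[
c_\Sigma(m)=\#\{\gamma\mid |\gamma|_\Sigma\le m\},\qquad \cC_\Sigma(z)=\sum_{m=0}^\infty c_\Sigma(m)z^m .
\]
Counting classes of length exactly $m$ would multiply the series by $1-z$, which affects neither rationality nor algebraicity.

It was conjectured in \cite{Evetts}, and again in \cite{CEH}, that $\cC_\Sigma$ is transcendental for every $\Sigma$ when $G$ is finitely presented and not virtually abelian. This extends a conjecture of Rivin \cite{Rivin} on hyperbolic groups, settled by Antol\'in and Ciobanu \cite{AC}. Gekhtman and Yang \cite{GY} treated relatively hyperbolic groups and groups with contracting elements. Ding and Yang \cite[Corollary 1.6]{DY} have recently studied arbitrary generating sets of acylindrically hyperbolic groups, and we claim nothing new for those groups. There are further results for Heisenberg groups \cite{EvettsHeis, Vandeputte}, and for standard generators of soluble Baumslag--Solitar groups, lamplighter groups, Coxeter groups and graph products \cite{CEH, Mercier, CG}. The usual method is to determine the asymptotics of $c_\Sigma$. That is out of reach for most groups, and even for a direct product it is unclear how to proceed when $\Sigma$ mixes the factors.

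We study the consequence of the conjecture that is the converse of Evetts' theorem. Some hypothesis on $G$ is needed, since there are infinite finitely generated groups with two conjugacy classes \cite{Osin}. In Section \ref{sec:converse} we prove the following.

\begin{theoremalpha}\label{thm:A}
Let $G$ be a finitely generated group in one of the following classes:
\begin{enumerate}
\item one-relator groups;
\item Artin groups and Coxeter groups;
\item fundamental groups of compact $3$-manifolds;
\item subgroups of mapping class groups of orientable surfaces of finite type;
\item groups that virtually embed in right-angled Artin groups;
\item virtually nilpotent groups and virtually abelian-by-cyclic groups;
\item virtually soluble linear groups in positive characteristic.
\end{enumerate}
Then the conjugacy growth series of $G$ is rational for every finite symmetric generating set if and only if $G$ is virtually abelian. In classes (1)--(6), `rational' may be replaced by `algebraic'.
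\end{theoremalpha}

Say that $G$ \emph{admits transcendental conjugacy growth} if every finite subset of $G$ lies in a finite symmetric generating set $\Sigma$ with $\cC_\Sigma$ transcendental. We define \emph{admits irrational conjugacy growth} in the same way.

Our most general result uses the condition introduced by Bestvina and Fujiwara \cite{BF} in their work on bounded cohomology. Two loxodromic isometries are \emph{inequivalent} if translates of their axes cannot stay close for arbitrarily long (Definition \ref{def:ineq}). No form of properness is required.

\begin{theoremalpha}[See Theorem \ref{thm:hyp}]\label{thm:B}
Let $G$ be finitely generated, and suppose that a finite-index subgroup acts on a hyperbolic space with two inequivalent loxodromic elements. Then $G$ admits transcendental conjugacy growth.
\end{theoremalpha}

This applies when a finite-index subgroup maps onto an acylindrically hyperbolic group, or is a non-ascending HNN extension. It therefore covers all large groups, all direct products with an acylindrically hyperbolic factor, and the non-soluble Baumslag--Solitar groups. In Sections \ref{sec:soluble} and \ref{sec:further} we reach groups that have no such action, including higher-rank lattices and finitely presented simple groups.

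\begin{theoremalpha}[See Theorems \ref{thm:affine}, \ref{thm:GL} and \ref{thm:thompson}]\label{thm:C}
A finitely generated group $G$ admits transcendental conjugacy growth in each of the following cases:
\begin{enumerate}
\item a finite-index subgroup of $G$ maps onto an abelian-by-cyclic group that is not virtually nilpotent;
\item $G$ maps onto a finite-index subgroup of $\GL_d(\Z)$, where $d\ge3$;
\item $G$ maps onto a group lying between Thompson's groups $F$ and $V$.
\end{enumerate}
\end{theoremalpha}

All of these results rest on one construction, given in Section \ref{sec:compare}. From a suitable pair of elements $t_0,t_1$ we build generating sets $\Sigma\subset\Sigma'$ for which almost everything cancels in $c_{\Sigma'}-c_\Sigma$. What remains counts the classes of positive words in $t_0,t_1$ of one particular length, together with their inverses. If such words are rarely conjugate, the difference grows like $\lambda^m/m$. As in \cite{AC}, a theorem of Flajolet then shows that its generating function is transcendental. Hence so is one of $\cC_\Sigma$ and $\cC_{\Sigma'}$.

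The method does not say which of the two it is, and gives no information about a prescribed generating set. It also stops short of all linear or soluble groups: we cannot treat $\Z[1/6]\rtimes\Z^2$, or general cocompact lattices of higher rank.

\section{Preliminaries}

\subsection{Power series}
We write $\N=\{0,1,2,\dots\}$.

\begin{lemma}\label{lem:series}
Let $f(z)=\sum f_mz^m$ with $f_m\in\N$, and let $\lambda>1$.
\begin{enumerate}
\item If $0<\limsup mf_m/\lambda^m<\infty$, then $f$ is transcendental.
\item If $f_m=o(\lambda^m)$ and $\limsup f_m^{1/m}=\lambda$, then $f$ is not rational.
\item If $f_m=o(m^2)$ and $f_m/m$ is unbounded, then $f$ is transcendental.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f$ is algebraic and not a polynomial, with radius of convergence $1/\beta$. By \cite[Theorem D]{Flajolet} there is $s\in\Q\setminus\{-1,-2,\dots\}$ with
\[
0<\limsup f_m/(\beta^mm^s)<\infty .
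\]
If $f$ is rational, then partial fractions show that $s\in\N$. This gives (1) and (2). In (3) we would have $\beta=1$ and $1<s<2$, so $f$ is not rational. A power series with integer coefficients and radius of convergence $1$ is either rational or transcendental \cite{Fatou}.
\end{proof}

\subsection{Geodesic pairs}
Fix $t_0,t_1\in G$. A \emph{word} is a finite string, not necessarily reduced, in the four formal letters $t_0^{\pm1},t_1^{\pm1}$. We use the same symbol for a word and the element it represents. A word is \emph{positive} if all its exponents are $+1$, \emph{negative} if all are $-1$, and \emph{mixed} if both occur.

\begin{definition}\label{def:geodesic}
The pair $(t_0,t_1)$ is \emph{geodesic} if for every finite $S\subset G$ there is $\kappa\ge0$ with the following property. Whenever a positive word of length $n$ is conjugate to a product of $p$ letters $t_i^{\pm1}$ and $q$ elements of $S$, in any order, we have
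\begin{equation}\label{eq:geodesic}
n\le p+\kappa q .
\end{equation}
The pair is \emph{taut} if, in addition, no positive word of length $n$ is conjugate to a mixed word of length at most $n+1$.
\end{definition}

\begin{lemma}\label{lem:taut}
If $(t_0,t_1)$ is geodesic, then $(t_0^3,\,t_0t_1t_0)$ is taut.
\end{lemma}

\begin{proof}
Each new letter is a positive word of length $3$ in the old ones, so the new pair is geodesic. Read cyclically, a mixed word of length $p$ in the new letters changes sign at least twice. At each change a $t_0$ cancels a $t_0^{-1}$, so the word is conjugate to a word of length $3p-4$ in the old letters. If it is also conjugate to a new positive word of length $n$, then $3n\le3p-4$ by \eqref{eq:geodesic}. Hence $p\ge n+2$.
\end{proof}

We will verify \eqref{eq:geodesic} using potentials.

\begin{lemma}\label{lem:potential}
Suppose that for every finite $S\subset G$ there is $\kappa$ such that, for every positive word $w$, some function $\Phi\colon G\to\R$ satisfies
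\[
|\Phi(gt_i)-\Phi(g)|\le1,\qquad |\Phi(gs)-\Phi(g)|\le\kappa,\qquad \lim_{j\to\infty}\Phi(w^jg)/j=n
\]
for all $g\in G$, $s\in S$ and $i\in\{0,1\}$, where $n$ is the length of $w$. Then $(t_0,t_1)$ is geodesic.
\end{lemma}

\begin{proof}
Let $wg=gu$, where $u$ is a product as in Definition \ref{def:geodesic}. Then $\Phi(w^jg)=\Phi(gu^j)\le\Phi(g)+j(p+\kappa q)$. Divide by $j$ and let $j\to\infty$.
\end{proof}

Let $H$ be a normal subgroup of finite index in $G$. We will use without comment that a conjugacy class of $G$ contains at most $[G:H]$ conjugacy classes of $H$. Write $\bar h$ for the image of $h\in H$ in $H^{\mathrm{ab}}\otimes\R$, and give this space an inner product invariant under the action of $G/H$.

\begin{lemma}\label{lem:hom}
Let $t_0,t_1\in H$.
\begin{enumerate}
\item Suppose that a homomorphism $\phi\colon H\to\R$ satisfies $\phi(t_i)=1$ and $|\phi(gt_ig^{-1})|\le1$ for all $g\in G$ and $i\in\{0,1\}$. Then $(t_0,t_1)$ is geodesic.
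\item If $\bar t_0=\bar t_1\ne0$, then $(t_0,t_1)$ is taut.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a transversal $R$ for $H$, and put $\Phi(hr)=\phi(h)$ for $h\in H$ and $r\in R$. Right multiplication by $t_i$ changes $\Phi(hr)$ by $\phi(rt_ir^{-1})$. Right multiplication by $s$ changes it by $\phi(h')$, where $rs=h'r'$, and only finitely many $h'$ arise from $S$. Finally $\Phi(w^jg)=jn+\Phi(g)$, so Lemma \ref{lem:potential} applies.

(2) The pair is geodesic by (1), with $\phi(h)=\langle\bar h,\bar t_0\rangle/\langle\bar t_0,\bar t_0\rangle$. Conjugation preserves the norm of $\bar h$. So a word conjugate to a positive word of length $n$ has exponent sum $\pm n$, and if it is mixed then its length is at least $n+2$.
\end{proof}

\section{Comparing Generating Sets}\label{sec:compare}

Let $N(n)$ be the number of conjugacy classes of $G$ that contain a positive word of length $n$.

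\begin{theorem}\label{thm:isolate}
Let $(t_0,t_1)$ be a taut pair, and let $S$ be a finite symmetric generating set of $G$. For every sufficiently large $k$ there are finite symmetric generating sets $\Sigma'\supseteq\Sigma\supseteq S$ with the following property. For every $m\ge1$, the classes $\gamma$ with
\[
|\gamma|_{\Sigma'}\le m<|\gamma|_\Sigma
\]
are exactly the classes of the positive and negative words of length $km-1$. In particular,
\begin{equation}\label{eq:difference}
N(km-1)\le c_{\Sigma'}(m)-c_\Sigma(m)\le2N(km-1).
\end{equation}
\end{theorem}

\begin{proof}
Take $\kappa$ as in Definition \ref{def:geodesic} and let $k\ge\kappa+4$. Let $\Sigma$ consist of the elements of the following types:
\begin{itemize}
\item[(a)] words of length $k$;
\item[(b)] mixed words of length $k-1$;
\item[(c)] products $ysy'$, where $s\in S$ and $y,y'$ are words of length at most $1$.
\end{itemize}
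Obtain $\Sigma'$ by adding the positive and negative words of length $k-1$. Both sets are symmetric and contain $S$.

Suppose that $|\gamma|_{\Sigma'}\le m<|\gamma|_\Sigma$, and represent $\gamma$ by a product of $m'\le m$ elements of $\Sigma'$. Assume first that $q\ge1$ of the factors have type (c). After a cyclic permutation the product is
\[
s_1u_1s_2u_2\cdots s_qu_q ,
\]
where $s_j\in S$, each $u_j$ is a word of length at most $kr_j+2$, and $q+\sum r_j=m'$. Here $r_j$ is the number of factors between two consecutive factors of type (c). By inserting copies of $t_0t_0^{-1}$ we may assume that $u_j$ has length $kr_j$, $kr_j+1$ or $kr_j+2$. Remove at most one letter from each end of $u_j$, so that the rest splits into $r_j$ words of length $k$. Attach each removed letter to the cyclically adjacent $s_i$. This represents $\gamma$ by $m'$ elements of $\Sigma$, a contradiction.

So no factor has type (c), and $\gamma$ contains a word $u$ of length at most $km$. Inserting copies of $t_0t_0^{-1}$, we may assume that the length is $km$ or $km-1$. In the first case $u$ is a product of $m$ elements of type (a), which is impossible. So the length is $km-1$. If $u$ were mixed, some cyclic permutation of it would begin with two letters of opposite sign. That permutation would be a product of one element of type (b) and $m-1$ of type (a), which is again impossible. Thus $u$ is positive or negative.

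Conversely, let $w$ be a positive word of length $n=km-1$; negative words follow by inversion. Clearly $w$ is a product of $m$ elements of $\Sigma'$. Suppose that it is conjugate to a product of at most $m$ elements of $\Sigma$. Factors of types (a), (b) and (c) contribute $k$, $k-1$ and at most $k-2$ respectively to the right-hand side of \eqref{eq:geodesic}. So there are exactly $m$ factors, none of type (c) and at most one of type (b). Their product is a word $u$ of length $n$ or $n+1$.

By tautness $u$ is not mixed. Hence no factor has type (b), and one of $u^{\pm1}$ is a positive word of length $n+1$. This word is conjugate to one of $w^{\pm1}$, so \eqref{eq:geodesic} gives $n+1\le n$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $G$ be finitely generated, and let $(t_0,t_1)$ be a taut pair.
\begin{enumerate}
\item If $\limsup_m mN(km-1)/2^{km}>0$ for infinitely many $k$, then $G$ admits transcendental conjugacy growth.
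\item If $\limsup_m N(km-1)^{1/(km)}=2$ for infinitely many $k$, then $G$ admits irrational conjugacy growth.
\end{enumerate}
\end{corollary}

\begin{proof}
Cyclic permutations of a word are conjugate, so counting binary necklaces gives
\[
N(n)\le\frac1n\sum_{j=1}^n2^{\gcd(j,n)}\le\frac{2^n}n+2^{n/2}.
\]
Apply Theorem \ref{thm:isolate} to a set $S$ containing any given finite set, with a large $k$ for which the hypothesis holds. By \eqref{eq:difference} and Lemma \ref{lem:series} with $\lambda=2^k$, the series $\cC_{\Sigma'}-\cC_\Sigma$ is transcendental in case (1) and irrational in case (2). The same is therefore true of $\cC_\Sigma$ or of $\cC_{\Sigma'}$.
\end{proof}

\begin{corollary}\label{cor:multiplicity}
Let $(t_0,t_1)$ be a geodesic pair in a group $\Gamma$. Suppose that each conjugacy class of $\Gamma$ contains at most $Cn$ of the $2^n$ positive words of length $n$, for some constant $C$. If a finitely generated group $G$ has a homomorphism to $\Gamma$ whose image contains $t_0$ and $t_1$, then $G$ admits transcendental conjugacy growth.
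\end{corollary}

\begin{proof}
Both hypotheses pass to any lifts of $t_0,t_1$ to $G$. The taut pair given by Lemma \ref{lem:taut} then has $N(n)\ge2^n/(3Cn)$, and Corollary \ref{cor:criterion}(1) applies.
\end{proof}

\section{Groups Acting on Hyperbolic Spaces}

Let a group $H$ act by isometries on a geodesic hyperbolic space $X$ with basepoint $o$.

\begin{definition}\label{def:ineq}
Loxodromic elements $a,b\in H$ are \emph{inequivalent} if for every $\rho$ there is $D$ such that, for all $h\in H$, the $\rho$-neighbourhoods of $\langle a\rangle o$ and $h\langle b\rangle o$ meet in a set of diameter at most $D$.
\end{definition}

In the notation of \cite{BF}, this says that $a\not\sim b$ and $a\not\sim b^{-1}$.

\begin{theorem}\label{thm:hyp}
Let $G$ be finitely generated, and suppose that a finite-index subgroup $H$ acts on a geodesic hyperbolic space with inequivalent loxodromic elements $a$ and $b$. Then $G$ admits transcendental conjugacy growth.
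\end{theorem}

Passing to the normal core of $H$ and to powers of $a$ and $b$, we assume that $H$ is normal. Fix a transversal $R$. A constant is \emph{uniform} if it depends only on $G$, $H$, $R$, the action, $o$, $a$ and $b$. Our pair will be
\[
t_0=a^Mb^{2\ell},\qquad t_1=a^{2M}b^{2\ell},
\]
where $\ell$ is large in terms of the uniform constants, and $M$ is even and large in terms of $\ell$.

\begin{lemma}\label{lem:trans}
Every loxodromic element $f\in H$ is inequivalent to $a$ or to $b$.
\end{lemma}

\begin{proof}
Suppose not. By stability of quasi-geodesics there is $\rho$ such that, for every $j$, a translate of $\langle a\rangle o$ passes within $\rho$ of $j$ consecutive points of $\langle f\rangle o$, and so does a translate of $\langle b\rangle o$. Translating by powers of $f$, we may use the same $j$ points for both. For large $j$ this contradicts the inequivalence of $a$ and $b$.
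\end{proof}

Let $w$ be a positive word in $t_0,t_1$. Spell the bi-infinite string $\cdots www\cdots$ in the letters $a,b$, and let $(x_i)_{i\in\Z}$ be the path of orbit points that it traces, with $x_0=o$. Being inequivalent, $a$ and $b$ have no common fixed point in $\partial X$. By the local-to-global principle, $(x_i)$ is therefore a quasi-geodesic with uniform constants once $\ell$ and $M$ are large.

For $x\in X$, let $\pi(x)$ be an index minimising $\dist(x,x_i)$. The standard properties of projection to a quasi-geodesic give a uniform $E$ such that:
\begin{itemize}
\item[(P1)] $|\pi(x)-\pi(y)|\le E(\dist(x,y)+1)$;
\item[(P2)] if $|\pi(x)-\pi(y)|>E$, then every $x_i$ with $i$ between $\pi(x)$ and $\pi(y)$ lies within $E$ of any geodesic $[x,y]$.
\end{itemize}
Call the index at the midpoint of each block $b^{2\ell}$ a \emph{mark}. Our potential will count marks, in the spirit of the counting quasimorphisms used in \cite{BF}.

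\begin{lemma}\label{lem:marks}
Let $h\in H$, $r\in R$ and $i\in\{0,1\}$, and put $x=ho$ and $z=h(rt_ir^{-1})o$. The closed interval between $\pi(x)$ and $\pi(z)$ contains at most one mark.
\end{lemma}

\begin{proof}
Put $f=rar^{-1}$; there are only finitely many such elements. There is a uniform $\rho$ such that, when $f$ is loxodromic, the $E$-neighbourhood of any geodesic $[o,f^jo]$ lies within $\rho$ of $\langle f\rangle o$. By Lemma \ref{lem:trans}, for large $\ell$ at least one of the sets
\begin{equation}\label{eq:segments}
\{o,ao,\dots,a^\ell o\},\qquad\{o,bo,\dots,b^\ell o\}
\end{equation}
then has no $H$-translate within $\rho$ of $\langle f\rangle o$.

Let $y=hf^{(i+1)M}o$. The distance from $y$ to $z$ is bounded in terms of $\ell$, so $|\pi(y)-\pi(z)|\le M/2$ by (P1) when $M$ is large. Suppose that the interval in the statement contains two consecutive marks. Between them the path spells $b^\ell a^Mb^\ell$ or $b^\ell a^{2M}b^\ell$. Hence between $\pi(x)$ and $\pi(y)$ it spells both $b^\ell$ and $a^{M/2}$.

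If $f$ is not loxodromic, then $\dist(x,y)/M\to0$ as $M\to\infty$, which contradicts (P1). If $f$ is loxodromic, then (P2) places translates of both sets \eqref{eq:segments} within $\rho$ of $h\langle f\rangle o$. This contradicts the choice of $\ell$.
\end{proof}

\begin{proposition}\label{prop:hypgeo}
The pair $(t_0,t_1)$ is geodesic in $G$.
\end{proposition}

\begin{proof}
Given $w$ of length $n$, let $\mu\colon\Z\to\Z$ satisfy $\mu(0)=0$, with $\mu(i)-\mu(i-1)$ equal to $1$ if $i$ is a mark and $0$ otherwise. Define $\Phi(hr)=\mu(\pi(ho))$ for $h\in H$ and $r\in R$.

Since $hrt_i=h(rt_ir^{-1})r$, Lemma \ref{lem:marks} gives $|\Phi(gt_i)-\Phi(g)|\le1$. For $s$ in a finite set $S$ we have $rs=h'r'$ with finitely many possible $h'$. So (P1) bounds $|\Phi(gs)-\Phi(g)|$ independently of $g$ and $w$. Finally, let $L$ be the length of $w$ as a string in $a,b$. The point $w^jho$ stays at bounded distance from $w^jo=x_{jL}$, and $\mu(jL)=jn$. Hence $\Phi(w^jhr)/j\to n$, and Lemma \ref{lem:potential} applies.
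\end{proof}

\begin{proposition}\label{prop:hypconj}
Positive words of the same length that are conjugate in $H$ are cyclic permutations of each other.
\end{proposition}

\begin{proof}
Let $w'=hwh^{-1}$, and let $(x_i)$ and $(x'_i)$ be the two paths. Then $(hx_i)$ and $(x'_i)$ are uniform quasi-geodesics at finite Hausdorff distance, with the same orientation. So there is an orientation-preserving quasi-isometry $\psi\colon\Z\to\Z$ with $\dist(hx_i,x'_{\psi(i)})\le E'$, where $E'$ and the constants of $\psi$ are uniform.

Let $i$ be an index at which the first path switches from $a$ to $b$. Choose a uniform $B$, large enough that the points $x'_{\psi(i-B)}$, $x'_{\psi(i)}$, $x'_{\psi(i+B)}$ occur in this order and are pairwise more than $D$ apart. Here $D$ is given by Definition \ref{def:ineq} with $\rho=E'$. We may assume that $\ell,M>B$.

The first two of these points are $E'$-close to a translate of $\langle a\rangle o$, so the second path cannot spell only $b$ between them. Likewise it cannot spell only $a$ between the last two. It therefore switches from $a$ to $b$ within uniform distance of $\psi(i)$. The same holds for switches from $b$ to $a$, and with the two paths interchanged.

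When $\ell$ and $M$ are large, distinct switches on one path are much further apart than these uniform distances. We obtain a bijection between the switches of the two paths that preserves order and type, and under which corresponding points are uniformly close. Since $\dist(o,a^{2M}o)-\dist(o,a^Mo)\to\infty$, corresponding blocks of $a$'s have equal length when $M$ is large. The two bi-infinite strings in $t_0,t_1$ thus agree up to a shift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
By Proposition \ref{prop:hypconj}, a conjugacy class of $G$ contains at most $[G:H]n$ positive words of length $n$. Apply Proposition \ref{prop:hypgeo} and Corollary \ref{cor:multiplicity}.
\end{proof}

\begin{corollary}\label{cor:hyp}
A finitely generated group admits transcendental conjugacy growth if it has a finite-index subgroup that maps onto an acylindrically hyperbolic group, or onto a non-ascending HNN extension.
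\end{corollary}

\begin{proof}
Actions and inequivalent elements pull back along epimorphisms, so we need only consider the quotients. An acylindrically hyperbolic group has a WPD action on a hyperbolic graph. Such an action has inequivalent loxodromic elements by \cite[Propositions 6 and 2]{BF}.

Now consider $\langle A,s\mid s^{-1}Cs=C'\rangle$ with $C\ne A\ne C'$. Take $x\in A\setminus C'$ and $y\in A\setminus C$. The edges of the Bass--Serre tree have an invariant orientation. It is constant along the axis of $s$, and alternates along the axis of $sxs^{-1}y$. Translates of these axes therefore share at most one edge.
\end{proof}

\section{Soluble Groups}\label{sec:soluble}

\subsection{Affine quotients}
Write $\Aff(K)$ for the group of maps $x\mapsto qx+y$ of a field $K$, where $q\ne0$. Affine quotients were used to bound conjugacy growth from below in \cite{BC}.

\begin{proposition}\label{prop:affine}
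Let $G$ be finitely generated. Suppose that a finite-index subgroup $H$ has a homomorphism to $\Aff(K)$ with non-abelian image, and that the group $Q\le K^\times$ of linear parts is infinite.
\begin{enumerate}
\item If $Q$ is virtually cyclic, then $G$ admits transcendental conjugacy growth.
\item If $K$ has characteristic $p>0$, then $G$ admits irrational conjugacy growth.
\end{enumerate}
\end{proposition}

\begin{proof}
The translations in the image form an infinite group, since they are non-trivial and $Q$-invariant. So the hypotheses pass to finite-index subgroups, and we may assume that $H$ is normal. Choose $t_0\in H$ whose linear part $\beta$ has infinite order, and $u\in[H,H]$ acting as a non-trivial translation. After a change of coordinate, $t_0$ acts as $x\mapsto\beta x$ and $u$ as $x\mapsto x+1$.

The coefficients of the image generate a finitely generated domain $A$. Map $A$ to a global field of the same characteristic, keeping $\beta$ of infinite order, as follows. If $\beta$ is algebraic over $\Q$, use any homomorphism to $\overline\Q$. If $\beta$ is transcendental over $\Q$, use one that sends $\beta$ to a large integer. In characteristic $p$, use a residue field of $A\otimes_{\F_p[\beta]}\F_p(\beta)$. We may thus assume that $K$ is global.

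Choose a finite set $\cV$ of places, including the archimedean ones, whose ring $\cO$ of $\cV$-integers contains $A$. Some $\nu_0\in\cV$ has $|\beta|_{\nu_0}<1$. Replacing $t_0$ by a power, we may assume that $\beta$ is not a root of any non-zero polynomial with coefficients in $\{0,\pm1,\pm2\}\subset K$.

Put $t_1=ut_0$. The pair $(t_0,t_1)$ is taut by Lemma \ref{lem:hom}(2). For $\e\in\{0,1\}^n$, the word $t_{\e_0}\cdots t_{\e_{n-1}}$ acts as
\[
x\mapsto\beta^nx+\e(\beta),\qquad\e(\beta)=\sum_j\e_j\beta^j .
\]
Its $H$-conjugacy class determines the $Q$-orbit of $\e(\beta)$ in $\cO/(\beta^n-1)$. For fixed $c>0$, call $n$ \emph{good} if $|\beta^n-1|_\nu\ge c$ for all $\nu\in\cV$. Below, $C$ denotes various constants independent of $n$.

We claim that for large good $n$ the elements $\e(\beta)$ take at least $2^n/C$ values in $\cO/(\beta^n-1)$. Suppose that $\delta=\e-\e'\ne0$ and $\delta(\beta)=(\beta^n-1)y$ with $y\in\cO$. Treating $|\beta|_\nu\le1$ and $|\beta|_\nu>1$ separately, we find that $|y|_\nu\le Cn$ for all $\nu\in\cV$, and that $|y|_\nu\le C$ if $\nu$ is non-archimedean. In characteristic $p$ there are therefore boundedly many $y$. The claim follows in that case, since $\e\mapsto\e(\beta)$ is injective.

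In characteristic zero there are at most $n^C$ choices of $y$, and $y$ determines $\delta$. Each cyclic shift of $\delta$ gives a non-zero $y'\in\cO$ satisfying the same bounds. If $\delta$ has $r$ cyclically consecutive zeros, then one such $y'$ has $|y'|_{\nu_0}\le Cn|\beta|_{\nu_0}^r$, and the product formula gives $r\le C\log n$. So $\delta$ has at least $n/(C\log n)$ non-zero entries, each of which determines the corresponding entry of $\e$. The number of $\e$ that share their value with some $\e'\ne\e$ is thus at most
\[
n^C\,2^{\,n-n/(C\log n)}=o(2^n).
\]
This proves the claim.

(1) Fix $k$. If $|\beta|_\nu\ne1$, then $|\beta^n-1|_\nu$ is bounded away from zero. If $|\beta|_\nu=1$ and both $|\beta^n-1|_\nu$ and $|\beta^{n'}-1|_\nu$ are less than $c$, then $|\beta^{n-n'}-1|_\nu<2c$. Hence, for small $c$, any $|\cV|+1$ consecutive numbers of the form $km-1$ include a good one. Since $\beta^n=1$ in $\cO/(\beta^n-1)$, each $Q$-orbit has at most $[Q:\langle\beta\rangle]n$ elements. So $N(n)\ge2^n/(Cn)$ for large good $n$, and Corollary \ref{cor:criterion}(1) applies.

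(2) Let $k$ be a power of $p$, and let $n=p^j-1$ with $j$ large. Suppose that $|\beta|_\nu=1$, and let $e$ be the order of $\beta$ in the residue field at $\nu$. Since $p\nmid n$, the value $|\beta^n-1|_\nu$ is $1$ or $|\beta^e-1|_\nu$. So all these $n$ are good for a suitable $c$.

Let $D=[K:\F_p(\beta)]$. The polynomial $X^n-1$ splits into distinct factors over $\F_{p^j}$. Hence a prime of $\cO$ dividing $\beta^n-1$ does so with multiplicity at most $D$, and its residue field embeds in the field with $p^{jD!}$ elements. The unit group of $\cO/(\beta^n-1)$ therefore has exponent dividing $p^D(p^{jD!}-1)$, which is polynomial in $n$. As $Q$ is finitely generated, its orbits have at most $n^C$ elements. So $N(n)\ge2^n/n^C$, and Corollary \ref{cor:criterion}(2) applies.
\end{proof}

\begin{theorem}\label{thm:affine}
Let $G$ be finitely generated. Suppose that a finite-index subgroup maps onto a soluble group $\Gamma$ that is not virtually nilpotent. If $\Gamma$ is abelian-by-cyclic, then $G$ admits transcendental conjugacy growth. If $\Gamma$ is linear in positive characteristic, then $G$ admits irrational conjugacy growth.
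\end{theorem}

\begin{proof}
By a theorem of Groves (see \cite[Theorem 1.2]{BC}), a finite-index subgroup of $\Gamma$ maps to $\Aff(K)$, for some field $K$, with image that is not virtually nilpotent. This image is non-abelian, and its group $Q$ of linear parts is infinite.

An abelian normal subgroup of the image consists of translations, since otherwise its unique fixed point would be fixed by the whole image. So $Q$ is cyclic in the first case. In the second case we may assume that $\Gamma$ is triangular, by the Lie--Kolchin--Mal'cev theorem. Its commutator subgroup is then a torsion group, so $K$ has positive characteristic. Apply Proposition \ref{prop:affine}.
\end{proof}

\subsection{Virtually nilpotent groups}
Theorem \ref{thm:isolate} also applies in polynomial growth. Here necklaces are replaced by sums of greatest common divisors, which are familiar from the Heisenberg group \cite{EvettsHeis}.

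\begin{proposition}\label{prop:nilpotent}
A finitely generated virtually nilpotent group $G$ that is not virtually abelian admits transcendental conjugacy growth.
\end{proposition}

\begin{proof}
Let $H$ be a torsion-free nilpotent normal subgroup of finite index. Choose a non-central element $u$ of the second centre of $H$, and a non-zero $v\in H^{\mathrm{ab}}\otimes\R$ orthogonal to $\bar u$. The cone
\[
\Omega=\{x\mid|\langle v,\sigma x\rangle|\le\langle v,x\rangle\text{ for all }\sigma\in G/H\}
\]
is a neighbourhood of $v$. The map $h\mapsto[u,h]$ is a non-trivial homomorphism to the centre $Z(H)$. So some $t\in H$ that does not commute with $u$ has $\bar t$ in the interior of $\Omega$. Replacing $t$ by a power, we also have $\bar t+\bar u\in\Omega$.

Lemma \ref{lem:hom}(1), with $\phi(h)=\langle v,\bar h\rangle/\langle v,\bar t\rangle$, shows that $(t,tu)$ is geodesic. By Lemma \ref{lem:taut}, the pair $(t^3,\,t^3\cdot t^{-1}ut)$ is taut. After renaming, we may assume that $(t,tu)$ is taut and that $ut=tuz$, with $z\ne1$ central in $H$.

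The positive words of length $n$ that use $tu$ exactly $j$ times represent the elements $t^nu^jz^i$, where $i$ runs over $j(n-j)+1$ consecutive integers. Conjugating by $t$ and by $u$ changes $i$ by $j$ and by $-n$. Hence
\[
N(n)\le n+P(n),\qquad\text{where }P(n)=\sum_{j=1}^n\gcd(n,j).
\]

For a lower bound we use uniqueness of roots in the Mal'cev completions of $H$ and $H/Z(H)$. There is an integer $e\ge1$ such that $es\in\Z$ whenever $s\in\Q$ and either $z^s\in H$ or $u^s\in H/Z(H)$. Suppose that $h\in H$ conjugates $t^nu^jz^i$ to $t^nu^{j'}z^{i'}$. In $H/Z(H)$ the element $u$ is central, so $h^{-1}th=tu^{(j'-j)/n}$. This leaves at most $e+1$ values of $j'$.

If $j'=j$, put $r=\gcd(n,j)$ and $g=t^{n/r}u^{j/r}$. Then $g^r\in t^nu^j\langle z\rangle$, so $h^{-1}gh=gz^{(i'-i)/r}$, and $i'-i$ is a multiple of $r/e$. For $0<j<n$ we have $j(n-j)\ge r$, so this value of $j$ gives at least $r/e$ classes of $H$. Altogether $N(n)\ge c(P(n)-n)$ for some $c>0$.

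Now $P(n)$ is at most $n$ times the number of divisors of $n$. It is also at least $n/2$ times the number of primes dividing $n$. So $N(n)=o(n^2)$, while $N(n)/n$ is unbounded on each progression $n=km-1$. The result follows from Theorem \ref{thm:isolate} and Lemma \ref{lem:series}(3).
\end{proof}

\section{Further Classes of Groups}\label{sec:further}

\subsection{Integer matrix groups}

\begin{theorem}\label{thm:GL}
Let $d\ge3$. A finitely generated group that maps onto a finite-index subgroup $\Gamma$ of $\GL_d(\Z)$ admits transcendental conjugacy growth.
\end{theorem}

\begin{proof}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $J$ be the upper triangular unipotent Jordan block of size $d-2$. Choose $L\ge1$ so that
\[
t_0=\begin{pmatrix}A&0\\0&J\end{pmatrix}^{L},\qquad t_1=(I+LE_{13})\,t_0
\]
lie in $\Gamma$, where $E_{13}$ is a matrix unit. Put $B=A^L$, and let $\alpha>2$ be its larger eigenvalue.

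Give $\R^2$ the Euclidean norm, and give $\R^{d-2}$ a norm in which $J^{\pm L}$ have norm less than $\alpha$. On $\R^d$ use the sum of the first norm and a large multiple of the second. Then $t_0^{\pm1}$ and $t_1^{\pm1}$ have operator norm at most $\alpha$. A positive word of length $n$ has $\alpha^n$ as an eigenvalue. So Lemma \ref{lem:potential}, with $\Phi(g)=\log_\alpha\|g\|$, shows that the pair is geodesic in $\GL_d(\Z)$.

The word $w=t_{\e_0}\cdots t_{\e_{n-1}}$ preserves the lattices $\Z^2\subset\Z^3$ spanned by the first two and the first three basis vectors. It acts on $\Z^3$ by
\[
\begin{pmatrix}B^n&\e(B)v\\0&1\end{pmatrix},\qquad v=\begin{pmatrix}L\\0\end{pmatrix},\qquad\e(B)=\sum_j\e_jB^j .
\]
Let $\chi$ be the characteristic polynomial of $B^n$. Since $J^{Ln}$ has a single Jordan block, these lattices are the kernels of $\chi(w)$ and $(w-1)\chi(w)$ on $\Z^d$. Any element conjugating one positive word of length $n$ to another therefore preserves both.

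Hence the class of $w$ determines the orbit of $\e(B)v$ in $\Z^2/(B^n-1)\Z^2$ under the centraliser of $B^n$ in $\GL_2(\Z)$. This centraliser is independent of $n$ and contains $\langle B\rangle$ with finite index, so the orbits have $O(n)$ elements.

If $\e(B)v-\e'(B)v=(B^n-1)y$, then taking coordinates in an eigenbasis of $B$ shows that $y\in\Z^2$ is bounded independently of $n$. Moreover $\e\mapsto\e(B)v$ is injective, because $\alpha>2$. So each class contains $O(n)$ positive words of length $n$, and Corollary \ref{cor:multiplicity} applies.
\end{proof}

\subsection{Thompson's groups}
The conjugacy invariant used below is a form of the Mather invariant; see \cite{BM}.

\begin{theorem}\label{thm:thompson}
A finitely generated group with a homomorphism to $V$ whose image contains $F$ admits transcendental conjugacy growth.
\end{theorem}

\begin{proof}
Let $V$ act on $\{0,1\}^\N$ by prefix replacements. Let $t_0\in F$ be given by $00\mapsto0$, $01\mapsto10$ and $1\mapsto11$. Let $u\in F$ be the copy of $t_0$ supported on the cylinder $01$, and put $t_1=t_0\circ u$. All slopes of $t_0$ and $t_1$ lie in $\{1/2,1,2\}$, and both have slope $2$ at $0^\infty$. Let $\Phi(g)$ be the largest value of $|\log_2\sigma|$ over the slopes $\sigma$ of $g$. By Lemma \ref{lem:potential} and the chain rule, the pair is geodesic in $V$.

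Let $I_{-j}$ be the cylinder $0^{j+1}1$ for $j\ge0$, and let $I_j$ be the cylinder $1^j0$ for $j\ge1$. Each $t_i$ maps $I_j$ onto $I_{j+1}$, and it does so affinely unless $i=1$ and $j=0$. Let $w=t_{\e_{n-1}}\circ\dots\circ t_{\e_0}$, and extend $\e$ periodically. For $j\ge0$ and large $r$, the map $w^r$ is affine on $I_{-j}$ if and only if $\e_j=0$.

The only fixed points of $w$ are the repelling point $0^\infty$ and the attracting point $1^\infty$. Suppose that $gw=w'g$, where $g\in V$ and $w'$ is another positive word of length $n$, with sequence $\e'$. Then $g$ fixes both points. So there are integers $a,b$ such that, for large $j$, it maps $I_{-j}$ affinely onto $I_{-j-a}$ and $I_j$ affinely onto $I_{j+b}$. The equation $gw^r=(w')^rg$ now gives $\e_j=\e'_{j+a}$ for large $j$. Thus $w'$ is a cyclic permutation of $w$, and Corollary \ref{cor:multiplicity} applies.
\end{proof}

\subsection{Ascending HNN extensions of free groups}

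\begin{proposition}\label{prop:ascending}
Let $\theta$ be an injective, non-surjective endomorphism of a finitely generated non-abelian free group $\Lambda$. Then
\[
G=\langle\Lambda,s\mid sxs^{-1}=\theta(x)\text{ for }x\in\Lambda\rangle
\]
admits transcendental conjugacy growth.
\end{proposition}

\begin{proof}
We use the expanding relative immersions of Mutanguha \cite{Mutanguha}. His theorem provides a non-trivial $\Lambda$-tree $T$, with trivial edge stabilisers and finitely many orbits of edges, and an injective map $f\colon T\to T$ satisfying $f(xp)=\theta(x)f(p)$. The map $f$ sends edges to edge-paths, and the length of $f^j(e)$ tends to infinity for every edge $e$.

We take $f$ to be linear on edges. Letting $s$ act as $f$ gives an action on $T$ of the monoid $G_+=\{xs^j\mid x\in\Lambda,\ j\ge0\}$. Some power of $f$ multiplies all distances by at least $2$, so an element of $G_+$ with $j>0$ has at most one fixed point.

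By the Perron--Frobenius theorem, there are an edge $e$ and $L\ge1$ such that $f^L(e)$ crosses at least five translates of $e$. Let $x_0e$ and $x_1e$ be the second and the fourth, and put $t_i=x_i^{-1}s^L$. This pair is geodesic by Lemma \ref{lem:hom}(1), applied with $H=G$ to the exponent sum of $s$ divided by $L$.

The interior of $e$ contains disjoint closed intervals $e_0,e_1$ such that $t_i$ maps $e_i$ onto $e$. Each positive word $w$ of length $n$ therefore has a fixed point $p_w$ in the interior of $e$. The itinerary of $p_w$ through $e_0$ and $e_1$ determines $w$.

Suppose that $gw=w'g$ for positive words $w,w'$ of length $n$. Multiplying $g$ on the left by a large power of $w'$, we may assume that $g\in G_+$. Then $gp_w=p_{w'}$. So in $\Lambda\backslash T$ the image of $p_{w'}$ lies in the forward orbit of the image of $p_w$ under the map induced by $f$. This orbit has at most $Ln$ points, and the interior of $e$ embeds in $\Lambda\backslash T$. Hence there are at most $Ln$ choices of $w'$, and Corollary \ref{cor:multiplicity} applies.
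\end{proof}

\section{Characterising Virtually Abelian Groups}\label{sec:converse}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $G$ is virtually abelian, then every $\cC_\Sigma$ is rational by \cite{Evetts}. Suppose that $G$ is not virtually abelian. We show that it admits transcendental conjugacy growth in classes (1)--(6), and irrational conjugacy growth in class (7). Classes (6) and (7) are covered by Theorem \ref{thm:affine} and Proposition \ref{prop:nilpotent}.

(1) By the Magnus--Moldavanskii decomposition \cite[Chapter IV]{LS}, $G$ is either a non-ascending HNN extension, or an ascending HNN extension of a finitely generated free group $\Lambda$. Corollary \ref{cor:hyp} covers the first case. In the second case, if $\Lambda$ is cyclic then $G$ lies in class (6). If $\Lambda$ is non-abelian and the endomorphism is not surjective, we use Proposition \ref{prop:ascending}. Otherwise $G=\Lambda\rtimes\Z$ is acylindrically hyperbolic or virtually $\Lambda\times\Z$ by \cite[Corollary 1.5]{GH}, and Corollary \ref{cor:hyp} applies.

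In classes (2)--(5) we show that $G$ either lies in class (6), or has a finite-index subgroup mapping onto an acylindrically hyperbolic group. Corollary \ref{cor:hyp} then finishes the proof.

(2) An irreducible Coxeter group that is neither finite nor affine virtually maps onto a non-abelian free group \cite{MV}. This settles Coxeter groups. A non-abelian Artin group maps onto an irreducible Artin group $A$ of rank at least $2$. If $A$ has spherical type, then $A/Z(A)$ is acylindrically hyperbolic \cite{CW}. If $A$ has affine type, then $A$ is itself acylindrically hyperbolic \cite{Calvez}. Otherwise we apply \cite{MV} to its Coxeter quotient.

(3) We may pass to an orientable cover. By \cite{MO}, the fundamental group is acylindrically hyperbolic, or is so modulo a cyclic normal subgroup, or is virtually polycyclic. In the last case its Hirsch length is at most $3$, so it lies in class (6).

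(4) A subgroup of a mapping class group is either virtually abelian or virtually maps onto an acylindrically hyperbolic group \cite{BF, DGO}.

(5) A non-abelian subgroup of a right-angled Artin group maps onto a non-abelian free group \cite{AM}.
\end{proof}

\end{document}
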